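# Global attractors, phantom crossing and the final rip in non-minimally coupled quintessence with a cubic Galileon term

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the future of a dark energy scalar with a curvature coupling $F(\phi)R$, a potential $V(\phi)$ and a cubic Galileon term that acts as friction. For a broad class of models with $V/F^2$ decreasing, we prove that every expanding solution in which the field starts at rest or moving outward reaches one explicit asymptotic state. The theorem allows arbitrary amounts of dust, radiation and shear and, under a sharp condition, covers Bianchi types I–VIII.

For $F=1+\xi\phi^n$ and $V=V_0\phi^m$, the universe ends in a rip exactly when $n<m<2n$. It is a Big Rip if $n>3$ and a Little Rip if $n\le3$. For general couplings the rip occurs in finite time if and only if $\int^\infty d\phi/\sqrt{F'}$ converges, whatever the potential. We also obtain solutions that cross the phantom divide, in either direction, with no ghost or gradient instability from the initial time onward.

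## I. Introduction

The expansion of the universe is accelerating, and recent data suggest that the dark energy (DE) equation of state (EoS) may have passed through $w=-1$ [1]. Minimally coupled quintessence cannot do this. A non-minimal coupling (NMC) to curvature [2] and a cubic Galileon interaction [3] each make it possible, and both are being actively studied [4].

Without the Galileon term, Sami et al. [5] found the fixed points of power-law NMC models and their linear stability. Skugoreva, Toporensky and Vernov [6] described the global vacuum dynamics through numerical phase portraits. For $n\ge2$ these works find a stable Big Rip when $n<m<2n$.

The minimally coupled Galileon with a potential has been studied by fixed-point methods [7]. The Galileon term was also found to delay the Big Rip of a phantom field [8]. With both ingredients present, no phantom phase was seen for a linear potential and a linear or quadratic coupling [9].

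Bhattacharya, Mukherjee, Saha and Singha Roy [10] asked whether a phantom phase appears for a general power-law coupling and potential. They found a linearly stable fixed point on the line $m=n-1$, $n>2$. The trajectories that they integrated near it stayed on the non-phantom side.

We answer their question in the affirmative, on the branch where the effective gravitational constant is positive. Our results go beyond the work above in three ways.

1. Linear stability on one line of exponents is replaced by a proof of attraction for data of any size. It holds for a class of functions $F,V$ and for anisotropic universes.
2. We find where the Galileon term controls the late-time motion, and give an exact criterion for it to remove the Big Rip altogether.
3. We prove the absence of ghost and gradient instabilities along entire crossing trajectories.

The treatment of anisotropy follows the tradition of the no-hair theorems of Wald, of Kitada and Maeda, and of Rendall [11]. Bieli [12] extended these to curvature-coupled fields by a conformal transformation. That transformation does not remove a Galileon term, so we work with the ratio of the two canonical momenta instead. The identities behind this method generalize the Noether charges of scale-invariant models such as those in [13].

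Section II defines the model. Section III derives the momentum identities and the fixed point. Section IV proves global attraction and works out its consequences. Section V concludes.

## II. The model

With $M_{pl}=1$, the action is

$$
S=\int d^4x\sqrt{-\det g_{\mu\nu}}\left[\frac{F(\phi)}2R-\frac12(\nabla\phi)^2+\frac\gamma2(\nabla\phi)^2\Box\phi-V(\phi)\right]+S_m .\tag{1}
$$

The constant $\gamma$ is $-\alpha$ in the notation of [10]. The reflection $\phi\to-\phi$ reverses its sign, and we orient the field so that it runs towards $+\infty$. We take $\gamma\ge0$ except in Section IV E.

On an interval $(\phi_0,\infty)$, let $F$ and $V$ be smooth, with $F,F',V>0$ and $F\to\infty$. Define

$$
\mu=\frac{FV'}{F'V},\qquad \sigma=\frac{FF''}{F'^2},\qquad \epsilon=\frac{F}{6F'^2},\qquad q=\frac{\gamma FV}{3F'^3}.\tag{2}
$$

These functions obey

$$
\frac{d\epsilon}{d\ln F}=(1-2\sigma)\,\epsilon,\qquad \frac{dq}{d\ln F}=(1+\mu-3\sigma)\,q .\tag{3}
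$$

A star denotes a limit as $\phi\to\infty$. We make three assumptions.

- **(H1)** $\mu<2$ on $(\phi_0,\infty)$. Equivalently, $(V/F^2)'<0$.
- **(H2)** The limits $\mu_\star<2$ and $\sigma_\star$ exist and are finite. The functions $\epsilon$ and $|q|$ have limits in $[0,\infty]$. If $\epsilon_\star=0$, then $\sigma_\star>1/2$.
- **(H3)** For flat spatial sections, $\mu_\star>(7-\sqrt{73})/4\simeq-0.386$. For curved sections, $\mu_\star>2-\sqrt3\simeq0.268$.

The main example is

$$
F=1+\xi\phi^n,\qquad V=V_0\phi^m,\qquad \xi,V_0,n>0,\quad m<2n.\tag{4}
$$

The exponents of [10] are $b=n-1$ and $c=-m$. Our $\xi$ has the opposite sign to theirs, so that $F$ stays positive. For (4),

$$
\mu=\frac mn\frac F{F-1},\qquad \sigma=\frac{n-1}n\frac F{F-1},\qquad \epsilon\sim\frac{\phi^{2-n}}{6n^2\xi},\qquad q\sim\frac{\gamma V_0\,\phi^{m-2n+3}}{3n^3\xi^2}.\tag{5}
$$

Thus (H1) and (H2) hold with $\mu_\star=m/n$. If $m>0$, then $\phi_0$ is the maximum of $V/F^2$, given by $\xi\phi_0^n=m/(2n-m)$. If $m\le0$, then $\phi_0=0$. The assumptions also admit polynomial and exponential functions.

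### A. Equations of motion

Consider a Bianchi spacetime of type I–VIII containing non-tilted dust and radiation. This includes flat and open FLRW. Let $a$ be the mean scale factor, $H=\dot a/a$, and $\Sigma_{ij}$ the shear. Set

$$
v=\dot\phi,\quad J=v+3\gamma Hv^2,\quad \rho_G=3\gamma Hv^3,\quad \rho_s=\tfrac12F\,\Sigma_{ij}\Sigma^{ij},\quad \rho_c=-\tfrac12F\,{}^{(3)}\!R .
$$

In these Bianchi types $\rho_c\ge0$ [11]. With $E=\rho_m+\rho_r+\rho_s+\rho_c$, the field equations give

$$
3FH^2+3H\dot F=\tfrac12v^2+\rho_G+V+E,\tag{6}
$$

$$
2F\dot H+\ddot F-H\dot F-\gamma v^2\dot v+vJ=-\rho_m-\tfrac43\rho_r-2\rho_s-\tfrac23\rho_c,\tag{7}
$$

$$
\dot J+3HJ=3F'(\dot H+2H^2)+\frac{F'}F(\rho_s-\rho_c)-V'.\tag{8}
$$

Differentiating (6) and using (7) and (8), we find

$$
\dot E=-3H\rho_m-4H\rho_r-\Big(6H+\frac{\dot F}F\Big)\rho_s-\Big(2H-\frac{\dot F}F\Big)\rho_c.\tag{9}
$$

Equations (7) and (8) are linear in $\dot H$ and $\dot v$, with determinant

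$$
D=2F(1+6\gamma Hv)+3(F'-\gamma v^2)^2 .\tag{10}
$$

Together with the trace-free Einstein equations, they form a regular system of ordinary differential equations wherever $D\ne0$. Bounds on $H$ and the shear keep the spatial metric bounded and non-degenerate over finite times. A solution therefore continues as long as $\phi$ stays in a compact subset of $(\phi_0,\infty)$, the quantities $v,H,E$ stay bounded, and $D$ stays away from zero.

### B. The equation of state parameter

In flat FLRW we define the DE fluid by

$$
3FH^2=\rho_m+\rho_r+\rho_\phi,\qquad -2F\dot H=\rho_m+\tfrac43\rho_r+\rho_\phi+P_\phi ,\tag{11}
$$

and put $w_\phi=P_\phi/\rho_\phi$. We also use $w_{\rm eff}=-1-2\dot H/(3H^2)$, which does not depend on how the sources are split.

## III. Dynamical system analysis

### A. Dimensionless variables

Let $N=\ln a$, and define

$$
x=\frac{v^2}{6FH^2},\quad y=\frac V{3FH^2},\quad z=\frac{\dot F}{FH},\quad g=\frac{\rho_G}{3FH^2},\quad s=\frac{\gamma v^2}{F'},\quad j=\frac J{3HF'} .
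$$

Write $\Omega_i=\rho_i/(3FH^2)$ and $\Omega=E/(3FH^2)$. The constraint (6) and the definitions give

$$
1+z=x+g+y+\Omega,\qquad x=\epsilon z^2,\qquad g=sz,\qquad sy=qz^2,\qquad j=s+2\epsilon z .\tag{12}
$$

In particular, $jz=g+2x$ and $gy=qz^3$.

Next put

$$
h=\frac{\dot H}{H^2},\qquad \delta=\frac{\dot v}{Hv},\qquad B=z-g,\qquad W=3\Omega_m+4\Omega_r+6\Omega_s+2\Omega_c .
$$

Equations (7) and (8) become

$$
\begin{aligned}
2h+B\delta&=R_1\equiv z(1-3j-\sigma z)-W,\\
2(x+g)\delta-Bh&=R_2\equiv z(2-3j-\mu y+\Omega_s-\Omega_c).
\end{aligned}\tag{13}
$$

Hence

$$
\Delta\,\delta=BR_1+2R_2,\qquad \Delta=4(x+g)+B^2=\frac{v^2D}{3F^2H^2}.\tag{14}
$$

The variables evolve according to

$$
\frac{dy}{dN}=y\,[(\mu-1)z-2h],\quad \frac{dz}{dN}=z\,[\delta-h+(\sigma-1)z],\quad \frac{dg}{dN}=g\,[3\delta-h-z].\tag{15}
$$

The system is singular at $x=z=g=0$, where $\Delta=0$. We shall see that a large part of the parameter space evolves to exactly this point, so linearization in these variables cannot describe it.

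### B. Two balance laws

Up to factors, the momenta conjugate to $\ln F$ and $\ln a$ are

$$
A=3FH-\frac F{F'}J=3FH(1-j),\qquad \Pi=6FH+3\dot F-\gamma v^3=FH(6+3z-g).
$$

Since $(F/F')'=1-\sigma$, equation (8) gives

$$
\dot A+3HA=3FH^2+3H\dot F-(1-\sigma)vJ+\mu V-\rho_s+\rho_c .
$$

Equation (7) gives

$$
\dot\Pi=9H\dot F-3vJ-3\rho_m-4\rho_r-6\rho_s-2\rho_c .\tag{16}
$$

Using (6) in both equations, we obtain

$$
\begin{aligned}
\dot A+3HA&=S_A\equiv(1+\mu)V+\sigma\rho_G+(\sigma-\tfrac12)v^2+\rho_m+\rho_r+2\rho_c,\\
\dot\Pi+3H\Pi&=S_\Pi\equiv6V+2\rho_G+3\rho_m+2\rho_r+4\rho_c .
\end{aligned}\tag{17}
$$

The combination $P=\Pi-2A=3\dot F+2(F/F')J-\gamma v^3$ therefore satisfies

$$
\dot P+3HP=2(2-\mu)V+\rho_m+2(1-\sigma)\rho_G+(1-2\sigma)v^2 .\tag{18}
$$

Our central variable is the ratio

$$
u=\frac A\Pi=\frac{3(1-j)}{6+3z-g}.\tag{19}
$$

By (17), $a^3A$ and $a^3\Pi$ are time integrals of $a^3S_A$ and $a^3S_\Pi$. Suppose that $S_\Pi>0$ at late times and that $a^3\Pi\to\infty$. L'Hôpital's rule then gives

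$$
\liminf\frac{S_A}{S_\Pi}\le\liminf u\le\limsup u\le\limsup\frac{S_A}{S_\Pi}.\tag{20}
$$

If $\gamma,v\ge0$ and $u>0$, then $0\le j<1$ and $g\le jz$. It follows that $6+3z-g\ge3(1-j)(2+z)$, and so

$$
z\le \frac1u-2 .\tag{21}
$$

### C. Fixed points of the system

We call a model *scaling* if $\epsilon_\star$ and $q_\star$ are both finite, and *slow-roll* otherwise. In a scaling model, (3) and (H2) imply

$$
\sigma_\star\ge\tfrac12,\qquad (2\sigma_\star-1)\,\epsilon_\star=0,\qquad (1+\mu_\star-3\sigma_\star)\,q_\star=0 .\tag{22}
$$

We shall prove that in every model

$$
u\to u_\star=\frac\kappa2,\qquad \kappa=\frac{1+\mu_\star}3\in(0,1).
$$

Here we show that this condition selects a single state in a scaling model.

Consider (12) and (19) with $\Omega=0$, $u=u_\star$, $z\ge0$, $y>0$ and the limiting coefficients. Since $u>0$, we have $s<1$. Solving (19) for $z$ gives

$$
z=\frac{6(1-\kappa-s)}{12\epsilon_\star+\kappa(3-s)} .\tag{23}
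$$

The value $z=0$ would require both $s=1-\kappa$ and, by (12), $s=0$. Hence $z>0$ and $0\le s<1-\kappa$. For such $s$ we have $y=1+z(1-s-\epsilon_\star z)>1$, and the remaining equation is

$$
q_\star=s\left[\frac1{z^2}+\frac{1-s}z-\epsilon_\star\right].\tag{24}
$$

The bracket equals $y/z^2$ and is positive. If $q_\star=0$, then $s=0$.

If $q_\star>0$, then $\kappa=\sigma_\star\ge1/2$ by (22), and

$$
\frac d{ds}\ln\frac{1-s}z=\frac\kappa{(1-s)(1-\kappa-s)}-\frac\kappa{12\epsilon_\star+\kappa(3-s)}\ge1-\frac12>0 .
$$

Both $(1-s)/z$ and $1/z$ therefore increase with $s$. The right side of (24) increases strictly from $0$ to $\infty$, so there is exactly one root.

In both cases (23) and (24) define a unique point $(x_\star,y_\star,z_\star,g_\star)$, and $z_\star>g_\star\ge0$.

## IV. Late-time dynamics and the role of the Galileon term

### A. Global attraction

**Theorem 1.** *Assume (H1)–(H3) and $\gamma\ge0$. Suppose that a solution has $H>0$, $\phi>\phi_0$ and $v\ge0$ at one instant. Let $T\le\infty$ be the end of its maximal interval of existence. Then $H$ and $v$ are positive at all later times, and the following hold as $t\to T$.*

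1. *$\phi\to\infty$, $a\to\infty$, and $\Omega\to0$ exponentially in $N$.*
2. *In a scaling model, $(x,y,z,g)$ tends to the point given by (23) and (24).*
3. *In a slow-roll model, $(x,y,z,g)\to(0,1,0,0)$ and $j\to(2-\mu_\star)/3$.*
4. *In both cases $\Omega/z\to0$ and*

$$
\frac{1+w_{\rm eff}}z\to\frac{1-\mu_\star}3 .\tag{25}
$$

*In flat FLRW, (25) also holds with $w_\phi$ in place of $w_{\rm eff}$.*

An expanding solution on which $\phi$ is unbounded above meets the hypothesis at some instant. The theorem therefore describes all such solutions.

*Proof.*

**Step 1: the field runs away.** By (6), $H$ cannot vanish. At $v=0$, equation (18) reads

$$
(3F'+2F/F')\,\dot v=2(2-\mu)V+\rho_m>0 .\tag{26}
$$

Hence $v>0$ after the initial instant, and $D\ge2F$. The constraint gives $g\le1+z$ and $y\le1+z$, so

$$
\Pi\ge FH(5+2z)\ge2\sqrt{FV/3}.\tag{27}
$$

By (16) and (27), $\dot\Pi/\Pi\le\frac95\dot F/F$.

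Suppose that $\phi$ is bounded. Then $\Pi$ and $H$ are bounded, and (6) bounds $v$ and $E$. Thus $T=\infty$. We also have $|P|\le Cv$, so (18) gives $\dot P\ge C_1-C_2v$ with $C_1>0$. Since $\int v\,dt<\infty$, it follows that $P\to\infty$. This contradicts the bound on $v$.

Therefore $\phi\to\infty$. Because $\mu_\star>-1$, we have $FV\to\infty$. By (27), $a^3\Pi\to\infty$, and (20) applies.

**Step 2: $z$ is bounded.** If $\epsilon_\star>0$, this follows from $\epsilon z^2\le1+z$.

If $\epsilon_\star=0$, then $\sigma_\star>1/2$, and every coefficient in $S_A$ has a positive limit. Hence $\liminf S_A/S_\Pi>0$, and (20) and (21) bound $z$.

The constraint now bounds $x,g,y,\Omega$. Since $d\ln F=z\,dN$, we also obtain $N\to\infty$.

**Step 3: $y$ is bounded away from zero.** Let

$$
Y=\frac{\Pi}{\sqrt{FV}}=\frac{6+3z-g}{\sqrt{3y}} .
$$

The constraint gives $S_\Pi\le3FH^2(4+4z+2y-2g)$. At late times $\mu\ge-1/2$. Whenever $y\le1/2$ at such times,

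$$
\frac{d\ln Y}{dN}\le\frac{3(z-1-g)}{6+3z-g}-\frac z4\le\frac{z-1}{z+2}-\frac z4=-\frac{(z-1)^2+3}{4(z+2)}<0 .
$$

Since $z$ is bounded, a sufficiently large $Y$ forces $y\le1/2$. Thus $Y$ is bounded. The claim follows from $y\ge25/(3Y^2)$.

**Step 4: matter, shear and curvature decay.** Equation (9) gives

$$
\frac d{dN}\frac EV\le-\lambda\,\frac EV,\qquad 
\lambda=\begin{cases}3+\mu z&\text{for flat sections},\\ 2-(1-\mu)z&\text{in general}.\end{cases}\tag{28}
$$

In a slow-roll model, $\epsilon z^2=x$ and $qz^3=gy$ are bounded. Hence $z\to0$ and $\liminf\lambda>0$.

In a scaling model, (22) and Step 3 give $(\sigma-\frac12)v^2/V=(2\sigma-1)\epsilon z^2/y\to0$. Comparing the other terms of (17) one by one, we find $\liminf u\ge\min\{u_\star,1/4\}$. Then (21) gives

$$
\limsup z\le\max\{\bar z,2\},\qquad \bar z=\frac{2(2-\mu_\star)}{1+\mu_\star}.
$$

If $\mu_\star\ge1/2$, this bound is $2$ and $\liminf\lambda>0$. If $\mu_\star<1/2$, the bound is $\bar z$, and

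$$
3+\mu_\star\bar z=\frac{3+7\mu_\star-2\mu_\star^2}{1+\mu_\star},\qquad 2-(1-\mu_\star)\bar z=\frac{2(4\mu_\star-1-\mu_\star^2)}{1+\mu_\star}.
$$

Condition (H3) makes the relevant expression positive, so again $\liminf\lambda>0$.

In all cases $E/V$ decays exponentially in $N$, and so does $\Omega=yE/V$.

**Step 5: convergence.** From (17),

$$
S_A-u_\star S_\Pi=(\mu-\mu_\star)V+(\sigma-\kappa)\rho_G+(\sigma-\tfrac12)v^2+O(E).\tag{29}
$$

In a scaling model, (22) shows that either $g\to0$ or $\sigma\to\kappa$. Thus (29) is $o(V)$, and (20) gives $u\to u_\star$. Every limit point of $(x,y,z,g)$ then solves the algebraic problem of Section III C. Uniqueness proves assertion 2.

In a slow-roll model, Steps 2 and 3 show that $S_A/S_\Pi$ is bounded. Hence $u$ and $j$ are bounded, and $g+2x=jz\to0$. Again (29) is $o(V)$, so $u\to u_\star$. Equation (19) gives $j\to1-\kappa=(2-\mu_\star)/3$, which proves assertion 3.

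**Step 6: the equation of state.** In a scaling model, $\Delta$ has a positive limit, so $h$ and $\delta$ converge by (13). Since $y$ and $z$ have positive limits, the first two brackets in (15) must tend to zero. Therefore

$$
h\to\tfrac12(\mu_\star-1)z_\star,\qquad \delta\to\left[\tfrac12(1+\mu_\star)-\sigma_\star\right]z_\star .\tag{30}
$$

In a slow-roll model we have $R_1\to0$, $R_2=o(z)$, $B=O(z)$ and $\Delta\ge2jz$. Equations (13) and (14) give $\delta\to0$ and $h\to0$. By (15), $\ln z=o(N)$, and hence $\Omega=o(z)$. The first equation of (13) then gives $2h/z\to\mu_\star-1$.

This proves (25) in both cases. The statement for $w_\phi$ follows from $1+w_\phi=-(2h+W)/[3(1-\Omega)]$. ∎

Neither constant in (H3) can be lowered. For (4) with $n>2$ and $m<2n-3$, the limit is $z_\star=\bar z$. If $\mu_\star>-1$ lies below the relevant constant, then $\rho_m/V$, or $\rho_c/V$ in open FLRW, grows near that limit. A solution containing that component cannot converge to it.

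### B. The fate of the universe

By Theorem 1, $H^2\sim V/(3Fy_\star)$, where $y_\star=1$ in slow roll. If $\mu_\star<1$, then $H\to0$ and eventually $w_{\rm eff}>-1$. If $\mu_\star>1$, then $H\to\infty$ and eventually $w_{\rm eff}<-1$. We call the latter outcome a *Big Rip* if $T<\infty$ and a *Little Rip* [14] if $T=\infty$.

**Theorem 2.** *In the setting of Theorem 1, let $\gamma>0$ and $1<\mu_\star<2$. The solution ends in a Big Rip if and only if*

$$
\int^\infty\frac{d\phi}{\sqrt{F'(\phi)}}<\infty .\tag{31}
$$

*Otherwise it ends in a Little Rip.*

*Proof.* In both types of model, the quantity

$$
z+j=\left(\frac{F'}{FH}+\frac1{3HF'}\right)v+\frac{\gamma}{F'}\,v^2
$$

has a finite positive limit. Writing $\asymp$ for equality up to factors bounded above and away from zero, we obtain

$$
\frac{dt}{d\phi}\asymp\frac{F'}{\sqrt{FV}}+\frac1{F'}\sqrt{\frac FV}+\sqrt{\frac\gamma{F'}} .\tag{32}
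$$

If (31) fails, the last term gives $T=\infty$.

Suppose that (31) holds. The integral equals $\int F'^{-3/2}dF$, and $F'=F^{\sigma_\star+o(1)}$. Hence $\sigma_\star\ge2/3$ and $F'\to\infty$. Since $F/V\to0$, the second term in (32) is eventually smaller than the third. The first term is integrable because $\mu_\star>1$. Thus $T<\infty$. ∎

For the power laws (4) with $\gamma>0$ and (H3), Theorem 1 gives the following classification.

| Exponents | Late-time state | Asymptotic law |
|---|---|---|
| $n\ge2,\ m<2n-3$ | scaling, $g_\star=0$ | $z_\star=\dfrac{2(2n-m)}{n+m+12n\epsilon_\star}$ |
| $n\ge2,\ m=2n-3$ | scaling, $g_\star>0$ | (23) and (24) |
| $\max(1,2n-3)<m<2n$ | Galileon slow roll | $\gamma v^2\sim\frac13(2n-m)\,\xi\phi^{n-1}$ |
| $n<2,\ m\le1$ | slow roll | $v+3\gamma Hv^2\sim(2-m/n)HF'$ |

In the third row we used $v/(HF')=O(\phi^{(1-m)/2})\to0$. The first row is the vacuum solution of [5], now shown to attract data of any size. The balance in the last two rows has the form familiar from the slow-roll approximation in Galileon inflation [15]. Here it follows from the exact equations.

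**A rip occurs exactly for $n<m<2n$, and it is a Big Rip exactly for $n>3$.** For $m=n$, the Hubble rate tends to a positive constant. Integrating the third row for $m>n$ gives the asymptotic laws

$$
H\propto t^{\frac{m-n}{3-n}}\quad(n<3),\qquad \ln H\propto t\quad(n=3),\qquad H\propto(T-t)^{-\frac{m-n}{n-3}}\quad(n>3).
$$

In the last case $H$ diverges faster than $(T-t)^{-1}$ while $w_{\rm eff}\to-1$. This type of singularity has been called a grand rip [16].

For $\gamma=0$, equation (32) shows that the rip is a Big Rip exactly when $m+n>4$. An arbitrarily small $\gamma>0$ therefore removes this singularity whenever $n\le3$. For example, at $(n,m)=(2,3)$ the Big Rip is replaced by $H\sim\frac16\sqrt{V_0/\gamma}\;t$.

The family of [10] has $n=b+1$, $m=b$ and $b>1$. It lies in the first row, with

$$
z_\star=\frac{2b+4}{2b+1},\qquad y_\star=\frac{4b+5}{2b+1}.
$$

These are the values found there, up to the sign convention for $z$. The Galileon fraction vanishes at this point. The variable $\beta$ of [10] is $g/x\asymp\phi^{m-n+1}$, a ratio of two vanishing quantities. The condition $m=n-1$ gives this ratio a finite nonzero limit, but stability does not require it. The Galileon keeps a nonzero share of the energy only on the line $m=2n-3$, $n\ge2$.

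Finally, the restriction $m<2n$ is necessary for a runaway. Let $m\ge2n$ and $\gamma>0$, and suppose that $H,v>0$ at late times with $\phi\to\infty$. Step 2 still applies, and $q\to\infty$ gives $z\to0$. Eventually

$$
P=FH(3z+6j-g)\ge FH(3z+5j).
$$

The last two terms of (18) are $O(FH^2jz)=o(HP)$, while $(\mu-2)V\ge2V/(F-1)\to\infty$. Hence $\dot P\le-1$ at late times. Since $P\ge3\dot F>0$, both the lifetime and $\dot F$ are bounded. This contradicts $F\to\infty$.

### C. Perturbative stability

We now restrict to flat FLRW and use the standard Horndeski stability conditions [17]. Tensor modes are luminal, and they are ghost-free because $F>0$. The scalar sector has

$$
\alpha_M=z,\qquad \alpha_B=-B,\qquad \alpha_K=6(x+g).
$$

It is ghost-free when $\alpha_K+\frac32\alpha_B^2=\frac32\Delta$ is positive. Its sound speed satisfies $\frac32\Delta\,c_s^2=\mathcal N$, where

$$
\mathcal N=(2-\alpha_B)\left(\tfrac12\alpha_B+\alpha_M-h\right)+\frac{d\alpha_B}{dN}-W .
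$$

Inserting (15) and eliminating $2h+W$ with (13), we find

$$
\mathcal N=6x+4g+2g\delta+\tfrac32B^2+2gB .\tag{33}
$$

Every solution of Theorem 1 has $\Delta>0$ after the initial instant, so it has no ghost. It also has $c_s^2>0$ at late times:

- At a fixed point with $g_\star=0$, we have $c_s^2\to1$.
- If $g_\star>0$, then (22) and (30) give $\delta\to\sigma_\star z_\star/2>0$, so $\mathcal N$ has a positive limit.
- In slow roll, $c_s^2=(3x+2g)/(3x+3g)+o(1)$. In the third row of the table this tends to the value $2/3$ known from [15].

A crossing happens at intermediate times, so we need a stronger statement.

**Theorem 3.** *Assume (H1) and $\gamma\ge0$. Suppose that $\mu\ge\frac12$ and $\frac12\le\sigma\le2$ on $(\phi_0,\infty)$. In flat FLRW, the region*

$$
H>0,\qquad \phi>\phi_0,\qquad v\ge0,\qquad u\ge\tfrac14
$$

*is forward invariant, and $c_s^2>0$ at all of its points with $v>0$.*

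By (5), the hypotheses hold for (4) whenever $n\ge2$ and $n-1\le m<2n$. A field at rest has $u=1/2$, whatever the matter density.

*Proof.* Invariance follows from (26) and

$$
4S_A-S_\Pi=(4\mu-2)V+(4\sigma-2)(\rho_G+v^2)+\rho_m+2\rho_r\ge0 .
$$

Put $r=1-s$, so that $g=sz$ and $B=rz$. From $u\ge1/4$ and $j\ge s$ we get

$$
r-s\ge\tfrac16z(2+r).\tag{34}
$$

In particular, $0\le B\le z$. Since $W\le4\Omega$ and $\mu<2$,

$$
BW+2\mu zy\le4z(\Omega+y)=4z(1+B-x).
$$

With $\sigma\le2$, equation (14) then gives

$$
\Delta\,\delta\ge-3zB-(6+3B)(g+2x)-2z^2B+4zx .
$$

Multiply (33) by $\Delta$, insert this bound, and use $z=B+g$. The terms containing $x$ add up to

$$
24x^2+16xg+12xB^2+4xgB+8xg^2>0 .
$$

The remaining terms are

$$
Q=4g^2+4gB(B-g)+\tfrac32B^4+2gB^3-4gBz^2 .
$$

Applying (34) to the second term of $Q$ gives

$$
\frac Q{z^2}\ge4s^2+z^2r\left[\tfrac32r^3-\tfrac23s^2(4+3r)\right].
$$

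If $s\le1/3$, the bracket is at least $\frac49-\frac49=0$. If $s\ge1/3$, then $r\le2/3$, and (34) gives $z\le3/4$. The negative term is then at most $\frac32s^2$ in size. In both cases $Q\ge0$, and hence $\mathcal N>0$. ∎

### D. Crossing the phantom divide

Take (4) with $n\ge2$ in flat FLRW. Crossings occur in both directions.

**From non-phantom to phantom.** Let $n<m<2n$. Release the field from rest at any $\phi>\phi_0$, with any amount of dust and radiation. By (7) and (26), initially

$$
\rho_\phi+P_\phi=F'\dot v>0,\qquad \dot H<0 .
$$

By Theorem 1, both signs are eventually reversed and remain so.

**From phantom to non-phantom.** Let $n-1\le m<n$, which includes the exponents of [10]. At $\phi=\phi_0$ we have $\mu=2$, and $v=E=0$ is an equilibrium. For $E=0$ and small $v>0$ at this field value, (18) gives $\dot v=-3Hv+O(v^2)$. Equation (7) then gives

$$
2F\dot H=4HF'v+O(v^2)>0 .
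$$

By continuity, there is an open set of data with $\phi>\phi_0$, $v>0$, small matter densities and $u>1/4$, on which $\dot H>0$ and $\rho_\phi+P_\phi<0$. By Theorem 1, all these solutions end on the non-phantom side.

In both cases Theorem 3 shows that the whole subsequent evolution is free of ghost and gradient instabilities.

The parameter $w_{\rm eff}$ always passes continuously through $-1$. The same holds for $w_\phi$ if $E<V/2$ initially. Indeed, $E/V$ does not increase, and (21) gives $\Omega+y\le3$. Hence $\Omega<1$ and $\rho_\phi>0$ throughout.

### E. The opposite sign of the Galileon term

For $\gamma<0$ the determinant (10) can vanish, and the outcome depends on the same threshold as in the table.

**Theorem 4.** *Take (4) in flat FLRW, with $\gamma<0$ and $0\le m<2n$. Let $m_c=\max(1,2n-3)$.*

*(a) If $m<m_c$, a nonempty open set of solutions runs away with the limits that Theorem 1 gives for $\gamma=0$, and with $c_s^2\to1$.*

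*(b) If $m>m_c$, no solution with $H,v>0$ and $\phi\to\infty$ has both $\Delta>0$ and $c_s^2\ge0$ at all late times.*

*Proof.* By (5), $|q|/(1+\epsilon)^2$ tends to $0$ in case (a) and to $\infty$ in case (b).

**(a)** Fix a small $\eta>0$. Consider states with $H,v>0$, large $\phi$, and

$$
|u-u_\star|<\eta,\qquad |s|<\eta,\qquad E/V<\eta^2 .\tag{35}
$$

Equations (12) and (19) give

$$
z=\frac{3(1-s)-6u}{6\epsilon+(3-s)u}\asymp\frac1{1+\epsilon},\qquad y=\frac{1+z(1-s-\epsilon z)}{1+E/V}\asymp1 .
$$

Hence $s=qz^2/y\to0$ uniformly as $\phi\to\infty$. At $u=u_\star$ and $E=0$, the equation $s=qz^2/y$ has a root in $(-\eta,0)$ by the intermediate value theorem. The set (35) is therefore nonempty.

On this set,

$$
\Delta=z^2[4\epsilon+(1-s)^2]+4sz\asymp z,\qquad \frac{S_A}{S_\Pi}=u_\star+O(E/V)+o(1).
$$

Since $\Pi\dot u=S_A-uS_\Pi$, the flow points inward at $|u-u_\star|=\eta$. The ratio $E/V$ does not increase, and $|s|$ cannot reach $\eta$. Thus (35) is forward invariant.

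On bounded ranges of $\phi$, the quantities $H,v,D$ are bounded above and away from zero. Hence $\phi\to\infty$, and then $N\to\infty$ and $E/V\to0$. Equation (20) gives $u\to u_\star$. The formulas for $z$ and $y$ give the stated limits, and Step 6 applies as before. Finally, $\delta$ is bounded and $g=o(\Delta)$, so $c_s^2\to1$.

**(b)** Suppose that such a solution exists, and put $G=-g>0$. By (12),

$$
|q|z^3=Gy\le G(1+z+G).
$$

On any bounded range of $G$, this gives $z=O(|q|^{-1/3})$, and so $z\to0$ and $x\to0$. For $G\ge1$ it gives $z/G\to0$ uniformly. At $G=1$ we would have $\Delta\to-3$. At late times the solution therefore stays either in $G<1$ or in $G>1$.

If $G<1$, the condition $\Delta>0$ implies $G<(1+2\epsilon)z^2$. Consequently

$$
(1+\epsilon)z\le C\,\frac{(1+\epsilon)^2}{|q|}\to0 .
$$

Thus $j\to0$ and $u\to1/2$. On the other hand $x,g,E/V\to0$ and $y\to1$, so (20) gives $u\to u_\star<1/2$. This is a contradiction.

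If $G>1$, then $x,y\le3G$ at late times. The condition $\mathcal N\ge0$ gives

$$
\delta\le\frac{3x}G-2-\frac{(G+z)(G-3z)}{4G}\le\frac{3x}G-2-\frac G5 .
$$

The right side is negative for $G\ge40$. It is also eventually negative for $G\le40$, where $x\to0$. Hence $v$ is bounded. Now $G>1$ gives $FH<|\gamma|v^3\le C$, and therefore

$$
V\le9FH^2G=9|\gamma|Hv^3\le C'/F .
$$

This contradicts $V\to\infty$. ∎

## V. Conclusion

Non-minimally coupled quintessence with a cubic Galileon term does have a phantom phase. When the Galileon acts as friction, every expanding runaway solution with $n<m<2n$ becomes phantom and stays so. For $n\ge2$, flat FLRW solutions released from rest beyond the maximum of $V/F^2$ cross the divide without ghost or gradient instabilities. Crossings in the opposite direction occur even for the exponents studied in [10].

These results follow from two exact balance laws. They force the ratio of the canonical momenta to the value $(1+\mu_\star)/6$, and this one limit determines both the scaling and the slow-roll attractors. The Galileon controls the final motion for $m>\max(1,2n-3)$. Whether the rip occurs in finite time depends only on the coupling function, through (31).

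The attraction theorem concerns homogeneous solutions of the classical theory, and inhomogeneities were tested only through the linear conditions of Section IV C. We have not classified solutions whose field stays bounded above, or the borderline $m=m_c$ for $\gamma<0$. Agreement with data, including bounds on the variation of Newton's constant, is a separate question.
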